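\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\inj}[1]{\|#1\|_{\mathrm{inj}}}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\hD}{\widehat{\Delta}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
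\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gumbel law for the injective norm]{Injective norm of real and complex random tensors:\\ the Gumbel law in every scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The injective norm of a Gaussian tensor is the ground-state energy of a multispecies spherical spin glass, and it determines the geometric entanglement of a uniformly random quantum state. Dartois and McKenna bounded it from above when either the order $p$ or the local dimension $d$ grows. We find its limiting distribution. For real and for complex tensors, whenever $p\ge3$, $d\ge2$ and $pd\to\infty$, the norm has Gumbel fluctuations around an explicit centering. In particular, their constant is sharp for fixed $p$, while for fixed $d$ the third term of their bound can be lowered, and we compute its true value. The limit law extends to rectangular tensors that are not dominated by two of their factors, and the leading-order asymptotics extend to all tensors. The key step is a short inequality that controls pairs of local maxima uniformly in $p$.
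\end{abstract}

\maketitle

\noindent\emph{Keywords and phrases:} Random tensors, injective norm, geometric entanglement, spin glasses, Kac--Rice formula, Gumbel distribution

\tableofcontents

\section{Introduction}

\subsection{Set-up and main results}
This paper is about the largest overlap between a random tensor and a product of unit vectors. Dartois and McKenna \cite{DM24} gave upper bounds on this quantity in two scaling limits. We determine it up to an error smaller than its fluctuations, by one argument that covers both fields, both of those limits, and every limit in between.

Let $K$ be $\R$ or $\C$, and put $\beta=1$ or $\beta=2$ accordingly. A \emph{format} is a list of integers $d_1,\ldots,d_p\ge2$ with $p\ge2$. We write
\[
n_s=d_s-1,\qquad N=\sum_{s=1}^p n_s,\qquad D=\prod_{s=1}^p d_s .
\]
Let $T\in K^{d_1}\otimes\cdots\otimes K^{d_p}$ have independent $\mc N_K(0,1)$ entries, so that real and imaginary parts have variance $1/2$ when $K=\C$. Its \textbf{injective norm} is
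\[
\inj{T}=\max_{x_s\in K^{d_s},\ |x_s|=1}|\ip{x_1\otimes\cdots\otimes x_p,T}| .
\]
The state $\psi=T/\hs{T}$ is uniform on the unit sphere, and its \emph{geometric entanglement} is $-\log\inj{\psi}^2$. The main theorem concerns formats which satisfy, for a fixed $\epsilon>0$,
\begin{equation}\label{eq:H}
n_s+n_r\le(1-\epsilon)N\qquad\text{for all }s\ne r .
\end{equation}
This forces $p\ge3$. It holds with $\epsilon=1/3$ for $(K^d)^{\otimes p}$, for all $p\ge3$ and $d\ge2$.

The leading order will be the number $u_*>0$ defined by
\begin{equation}\label{eq:ustar}
u_*^2=\inf_{\ell\in(0,\infty)^p}S(\ell)Y(\ell),\qquad S(\ell)=\sum_s n_s\log\Big(1+\frac1{\ell_s}\Big),\qquad Y(\ell)=1+\sum_s\ell_s .
\end{equation}
To define the exact centering, set, for $m\ge0$,
\[
L_s=\frac{\sqrt{m^2+4n_s}-m}{2},\qquad \kappa_s=\frac{L_s}{L_s+m},\qquad U(m)=m+\sum_sL_s .
\]
The function $U$ is strictly convex. For $u>\min U$, let $m=m(u)$ be the largest solution of $U(m)=u$, evaluate $L_s$ and $\kappa_s$ at this point, and put
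\begin{align}
\Sigma(u)&=\frac12\Big(\sum_sn_s\log\frac1{\kappa_s}-mu\Big),\notag\\
\Lambda(u)&=\frac{k_\beta\, e^{\beta\Sigma(u)}}{\sqrt{U'(m)}}\prod_{s=1}^p\frac{\omega_\beta(n_s)}{(1+\kappa_s)^{1/2}(1-\kappa_s)^{3(\beta-1)/2}},\label{eq:Lambda}
\end{align}
where
\[
k_1=\frac1m\sqrt{\frac2\pi},\qquad k_2=\sqrt{\frac mu},\qquad
\omega_\beta(n)=\frac{\Gamma(\beta/2)}{\Gamma(\beta(n+1)/2)}\Big(\frac{\beta n}{2e}\Big)^{\beta n/2}.
\]
Finally, let $\mc G$ be a standard Gumbel variable: $\P(\mc G\le t)=\exp(-e^{-t})$.

\begin{theorem}[Main theorem]\label{thm:main}
Fix $K\in\{\R,\C\}$ and $\epsilon>0$. Take any sequence of formats satisfying \eqref{eq:H} with $N\to\infty$; the order $p$ may vary along the sequence. For large $N$ the equation $\Lambda(a)=1$ has a largest solution $a$. Put $\theta=\beta m(a)$. Then $a/u_*\to1$, $\theta\asymp u_*$, and the following hold.
\begin{itemize}
\item \textbf{Tensors:} In distribution, and with convergence of all moments,
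\[
\theta\,(\inj{T}-a)\longrightarrow\mc G .
\]
\item \textbf{States:} In distribution, $\theta\,(\sqrt D\,\inj{\psi}-a)\to\mc G$.
\item \textbf{Upper tail:} Uniformly over all $u\ge a$,
\[
\P(\inj{T}>u)=(1+o(1))\big(1-e^{-\Lambda(u)}\big).
\]
\end{itemize}
\end{theorem}

In the two scaling limits of \cite{DM24}, the theorem reads as follows.

\begin{corollary}\label{cor:cubic}
Let $T\in(K^d)^{\otimes p}$ with $p\ge3$, and write $n=d-1$.
\begin{itemize}
\item \textbf{$p$ fixed, $d\to\infty$:} Let $\kappa$ be the unique solution in $(0,1)$ of $p\kappa(\kappa-1-\log\kappa)=(1-\kappa)^2$, and put
\[
\alpha=\frac{1+(p-1)\kappa}{\sqrt\kappa},\qquad \mu=\frac{1-\kappa}{\sqrt\kappa},\qquad \nu=(1-(p-1)\kappa)(1+\kappa)^{p-1}.
\]
Then, in distribution,
\begin{align*}
\mu\sqrt n\,\big(\inj{T}-\alpha\sqrt n\big)+\tfrac12\log\big(2^{p-1}\pi\mu^2\nu\, n\big)&\longrightarrow\mc G&&(K=\R),\\
2\mu\sqrt n\,\big(\inj{T}-\alpha\sqrt n\big)+\tfrac12\log\big((2\pi n)^p(1-\kappa)^{3p}\alpha\nu/\mu\big)&\longrightarrow\mc G&&(K=\C).
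\end{align*}
The number $\alpha$ equals the constant $\alpha(p)=\sqrt p\,E_0(p)$ of \cite{DM24}.
\item \textbf{$d$ fixed, $p\to\infty$:} In distribution, $\frac\beta2(\inj{T}^2-a^2)\to\mc G$. Moreover
\[
\frac{a^2}{p(d-1)}=\log p+\log\log p+2b_K(d)+o(1),\qquad
b_K(d)=\frac12\log\frac{\beta n}2+\frac1{\beta n}\log\frac{\Gamma(\beta/2)}{\Gamma(\beta d/2)} .
\]
\end{itemize}
\end{corollary}

At leading order, no hypothesis on the format is needed.

\begin{corollary}\label{cor:all}
For $K\in\{\R,\C\}$ and every sequence of formats with $N\to\infty$, we have $\inj{T}/u_*\to1$ in $L^2$.
\end{corollary}

\begin{remark}
For fixed $d$, the upper bound of \cite[Theorem 1.1]{DM24} has the same expansion as $a$, with a constant $\beta_K(d)$ in place of $b_K(d)$. Evaluating the limits that define $\beta_K(d)$ there gives
\[
\beta_\R(d)-b_\R(d)=\frac{\log2}{d-1},\qquad
\beta_\C(d)-b_\C(d)=\frac1{2(d-1)}\log\frac{2\sqrt\pi\,\Gamma(d)}{\Gamma(d-\frac12)} .
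\]
Both differences are positive, so the first two terms of that bound are sharp and the third is not. In the real case the reason is that each product tensor is represented by $2^{p-1}$ points of the product of spheres.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} needs some condition like \eqref{eq:H}, since square matrices have Tracy--Widom fluctuations. We do not claim that \eqref{eq:H} is the weakest one. For formats such as $d\times d\times2$ we prove only Corollary \ref{cor:all}.
\end{remark}

The proof starts from the Kac--Rice formula. It writes the density of $\inj{T}$ at $u$ as the intensity of local maxima at height $u$, times the probability that such a local maximum is global. The intensity is asymptotic to $-\Lambda'(u)$. We show that conditioning on a local maximum hardly changes the chance of finding a higher one. The distribution function $F$ then satisfies $F'\approx-\Lambda'F$, which gives $F\approx e^{-\Lambda}$. The difficulty is to exclude higher maxima that are correlated with the conditioned one. This requires an inequality in $p$ overlap variables. We prove it by building, from the overlaps, a test vector $\ell$ for \eqref{eq:ustar}; see Lemma \ref{lem:key}.

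\subsection{Motivations and earlier work}\mbox{}

\smallskip
\noindent\textbf{Quantum information:}
Most states of many qubits have nearly maximal geometric entanglement \cite{GFE09}. Net arguments show that $2^p\inj{\psi}^2$ has order $p\log p$ \cite{AS17}, and \cite{DM24} bounds the constant from above by one. Since $b_\C(2)=0$, our results give, for a uniform state of $p$ qubits,
\[
2^p\inj{\psi}^2=p\log p+p\log\log p+o(p)
\]
in probability, with Gumbel fluctuations of order one. The later paper \cite{DM26} gives upper bounds for non-Gaussian and rectangular tensors by a moment method. Its authors note that they know of no matching lower bound in the complex Gaussian case. For inhomogeneous variances, two-sided bounds up to constants depending on $p$ appear in \cite{DW26}.

\smallskip
\noindent\textbf{Statistical physics:}
For real tensors of fixed order and proportional dimensions, the leading order was already known. Bates and Sohn \cite{BS25} proved the lower bound matching \cite{DM24} when the dimensions are equal. Subag \cite{Sub23} computed the ground-state energy of pure multispecies models, assuming that certain free energies converge, and Chen and Mourrat \cite{CM26} have proved this convergence. Subag's equations are the stationarity conditions of \eqref{eq:ustar}, and Stojnic \cite{Sto25} checked that they agree with the constant of \cite{DM24}. Chen \cite{Che26} gives a variational formula for the free energy of non-convex spherical vector spin glasses. All of these works concern the leading order, with a fixed number of species.

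\smallskip
\noindent\textbf{Landscape complexity:}
The closest precedent for Theorem \ref{thm:main} is the Gumbel law of Subag and Zeitouni \cite{SZ17} for real \emph{symmetric} tensors of fixed order. It rests on the first moment computed in \cite{ABC13} and the second moment computed by Subag \cite{Sub17}. Kivimae \cite{Kiv23} carried out the second moment for bipartite models of large degrees. Our analysis of pairs of maxima follows the scheme of \cite{Sub17}. The idea of showing that a conditioned critical point has no correlated competitor appears, at exponential scale, in work of Huang and Sellke \cite{HS23}. Implicit formulas for the density of a Gaussian maximum are due to Aza\"is and Wschebor \cite[Chapter 7]{AW09}. For a fixed real format, Kuriki and Takemura \cite{KT01} obtained the far upper tail of $\inj{T}$ by the tube method.

\subsection{Organization of the paper}
Section \ref{sec:tools} collects facts about $\Sigma$, $\Lambda$ and the random Hessian. Section \ref{sec:main} proves Theorem \ref{thm:main}, for both fields at once, assuming an estimate on pairs of maxima that is proved in Section \ref{sec:pairs}. Section \ref{sec:cor} derives the corollaries. Appendix \ref{app} computes the expected determinant of the Hessian.

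Unless we say otherwise, \eqref{eq:H} holds and $N$ is large. The positive constants $c,C$ may change from line to line. They may depend on $\epsilon$, but never on $p$ or the $d_s$. Note that $p\le N$.

\section{Random matrices and common tools}\label{sec:tools}

\subsection{The complexity function}
We start with identities that hold in every format. We have $L_s(L_s+m)=n_s$. Hence $\ell_s(m)=L_s/m$ solves $\ell(1+\ell)=n_s/m^2$, and so it minimizes the convex function
\[
F_s(\ell)=m^2\ell+n_s\log(1+1/\ell).
\]
Put $V(m)=\frac12\min_\ell\,(m^2Y(\ell)+S(\ell))$. Then $V(0+)=0$ and $V'(m)=mY(\ell(m))=U(m)$. It follows that
\begin{equation}\label{eq:Sigma}
\Sigma(u)=V(m(u))-u\,m(u),\qquad \Sigma'(u)=-m(u).
\end{equation}
Since $\sqrt{SY}=\min_{m>0}(m^2Y+S)/(2m)$, we also have
\begin{equation}\label{eq:Ubar}
u_*=\inf_{m>0}\bar U(m),\qquad \bar U(m)=\frac{V(m)}m=\int_0^1U(tm)\diff t .
\end{equation}
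The bound $\log(1+1/\ell_s)\ge1/(1+\ell_s)\ge1/Y(\ell)$ and the choice $\ell_s=1/p$ give
\begin{equation}\label{eq:size}
N\le u_*^2\le2N\log(1+p).
\end{equation}
Finally, $U'(m)=1-\sum_s\tau(\ell_s(m))$, where $\tau(\ell)=\ell/(1+2\ell)$.

\begin{lemma}\label{lem:sigma}
There is $c_0=c_0(\epsilon)>0$ such that, with $I=[(1-c_0)u_*,\infty)$, the following hold.
\begin{enumerate}
\item[(a)] $\min U\le(1-4c_0)u_*$ and $\Sigma(u_*)=0$. For $u\in I$ and $m=m(u)$,
\[
m\ge cu,\qquad U'(m)\ge c,\qquad 1-\kappa_s\ge c,\qquad \textstyle\sum_s\kappa_s\le C .
\]
\item[(b)] $\sum_s\log(2n_s)\le Cu_*^2/\log N$. In particular $p=o(u_*^2)$.
\item[(c)] If $v\ge u_*$, then $v^2/Y(\ell)\le S(\ell)-2\Sigma(v)$ for every $\ell$.
\item[(d)] If $\sum_s\tau(\ell_s)\ge1$, then $S(\ell)Y(\ell)\ge(1+c)u_*^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\bar U$ is strictly convex and tends to infinity, and $2\bar U'(0)=1-p/2<0$. So it has a unique critical point $m_*>0$, where $U(m_*)=\bar U(m_*)=u_*$. Writing $\ell_s^*=\ell_s(m_*)$, the equation $U=\bar U$ becomes
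\begin{equation}\label{eq:mstar}
\sum_s\tilde\tau(\ell_s^*)=1,\qquad \tilde\tau(\ell)=\ell(1+\ell)\log(1+1/\ell)-\ell .
\end{equation}
The inequality $\log(1+1/\ell)>2/(1+2\ell)$ gives $\tilde\tau>\tau$. Since $\tau/\tilde\tau\to0$ as $\ell\to0$, we have $\tau\le(1-c)\tilde\tau$ on $(0,1]$.

Order the indices so that $n_1\ge n_2\ge\cdots$. As $\sum_s\tau(\ell^*_s)<1$ and $\tau(1)=1/3$, we have $\ell_s^*<1$ for $s\ge3$. The function $\tilde\tau(\ell)/(\ell(1+\ell))$ is decreasing, so $\tilde\tau(\ell_s^*)/n_s$ is nondecreasing in $s$. Therefore
\[
U'(m_*)=\sum_s(\tilde\tau-\tau)(\ell_s^*)\ge c\sum_{s\ge3}\tilde\tau(\ell_s^*)\ge c\sum_{s\ge3}\frac{n_s}N\ge c\epsilon .
\]
Also,
\[
\frac{\epsilon N}{m_*^2}\le\sum_{s\ge3}\ell_s^*(1+\ell_s^*)\le6\sum_{s\ge3}\tau(\ell_s^*)\le6 .
\]
For $m\ge m_*/2$ this yields $U(m)/m\le1+N/m^2\le C$ and $U''(m)\le2N/m^3\le C/m$. Hence, for some $c_1\in(0,\frac12)$ and $m_1=(1-c_1)m_*$, we have $U'\ge c$ on $[m_1,\infty)$. Choose $c_0$ with $U(m_1)\le(1-4c_0)u_*$. Then $m(u)\ge m_1$ on $I$, and $m(u_*)=m_*$. Part (a) follows from \eqref{eq:Sigma} and the bounds $\kappa_s\le n_s/m^2$ and $1-\kappa_s\ge m/u$.

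(b) We have $u_*^2\ge S(\ell^*)\ge\sum_sn_s\log(1+cN/n_s)$. If $n_s\le\sqrt N$, the corresponding term is at least $c\log(2n_s)\log N$. The other indices contribute at most $\sqrt N\log(2N)$ to $\sum_s\log(2n_s)$.

(c) The function $m\mapsto V(m)-mv$ has convex derivative $U-v$. So its minimum on $[0,\infty)$ is attained at $0$ or at $m(v)$, where its values are $0$ and $\Sigma(v)\le0$. Thus $\Sigma(v)\le\frac12(m^2Y+S)-mv$ for all $m$ and $\ell$. Take $m=v/Y$.

(d) With $m=\sqrt{S(\ell)/Y(\ell)}$,
\begin{equation}\label{eq:penalty}
\sqrt{S(\ell)Y(\ell)}=\bar U(m)+\frac1{2m}\sum_s\big[F_s(\ell_s)-F_s(\ell_s(m))\big].
\end{equation}
If $m\le m_1$, then
\[
\bar U(m)\ge\bar U(m_1)=u_*+\frac1{m_1}\int_{m_1}^{m_*}(u_*-U)\ge(1+c)u_* .
\]
If $m>m_1$, then $\sum_s\tau(\ell_s(m))\le1-\eta$ for a constant $\eta\in(0,1)$. Put $\bar\ell_s=(1+\eta)\ell_s(m)$. The function $\tau$ is increasing, concave and $1$-Lipschitz, and $\tau(0)=0$. Hence
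\[
1\le\sum_s\tau(\ell_s)\le1-\eta^2+\sum_s(\ell_s-\bar\ell_s)_+ .
\]
On $[\bar\ell_s,\infty)$ we have $F_s'\ge m^2\eta/2$. So the last term of \eqref{eq:penalty} is at least $m\eta^3/4\ge cu_*$, while $\bar U(m)\ge u_*$.
\end{proof}

We say that $u$ lies \emph{in the window} if $u=a+t/\theta$ with $t$ in a fixed compact set. Constants in statements about the window may depend on this set.

\begin{lemma}\label{lem:Lambda}
On $I$ we have $(\log\Lambda)'=-\beta m+O(1/u)$. The number $a$ exists, and
\[
\frac{c\log N}{u_*}\le u_*-a\le\frac{Cu_*}{\log N}.
\]
Uniformly in the window, we have $(1-c_0)u_*\le u\le u_*$, $\beta m(u)/\theta\to1$ and $\Lambda(u)\to e^{-t}$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:Sigma} and Lemma \ref{lem:sigma}(a), because $m'(u)\le C$, $U''(m)\le C/u$ and $|\diff\kappa_s/\diff m|\le2\kappa_s/m$. Stirling's bounds give $c\le\omega_1(n)\le1$ and $cn^{-1/2}\le\omega_2(n)\le(2\pi n)^{-1/2}$. With Lemma \ref{lem:sigma}(a,b), these show that
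\[
\exp(-Cu_*^2/\log N)\le\Lambda(u_*)\le CN^{-1/2}.
\]
The remaining claims follow by integrating the first.
\end{proof}

\subsection{Random-matrix definitions and first properties}
The following matrices are rectangular versions of the block hollow ensembles of \cite{DM24}. Split $\{1,\ldots,N\}$ into blocks of sizes $n_1,\ldots,n_p$. Let $A=A^{\mathsf T}$ be an $N\times N$ matrix with zero diagonal blocks, whose other entries are $\mc N_K(0,1)$ and independent up to symmetry. Let $W$ be the real symmetric $\beta N\times\beta N$ matrix of the quadratic form $w\mapsto\re(w^{\mathsf T}Aw)$ on $K^N$. Explicitly,
\[
W=\sum_\alpha\xi_\alpha E_\alpha,\qquad E_\alpha=\beta^{-1/2}(e_ie_j^{\mathsf T}+e_je_i^{\mathsf T})\otimes\eta,
\]
where the $\xi_\alpha$ are independent standard real Gaussians and $\alpha=(\{i,j\},\eta)$, with $i,j$ in different blocks. Here $\eta=1$ if $K=\R$, and $\eta$ runs over $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ if $K=\C$. The $E_\alpha$ are orthogonal, with $\hs{E_\alpha}^2=2$.

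Define $W^\circ$ in the same way, after setting to zero the row and column of $A$ at one index in each block. Put
\[
\Delta_u(W)=\det(\Id-W/u)\,\one\{W\preceq u\},\qquad
\hD=\frac{\Delta_u(W)}{\E\Delta_u(W)},\qquad
\hD^\circ=\frac{\Delta_u(W^\circ)}{\E\Delta_u(W^\circ)} .
\]

\begin{lemma}\label{lem:matrix}
We have $\P(\op{W}>(1-3c_0)u_*)\le e^{-cN}$. Uniformly in $u\in I$,
\[
\E\hD^2\le C,\qquad \E\Delta_u(W^\circ)\le C^p\,\E\Delta_u(W),\qquad \E(\hD-\hD^\circ)^2=o(1).
\]
\end{lemma}

\begin{proof}
The bound of Bandeira, Boedihardjo and van Handel \cite[Corollary 2.2]{BBvH23}, combined with Lehner's formula \cite{Leh99} for the norm of the associated free model, states that
\[
\E\op{W}\le\inf_{Z\succ0}\lambda_{\max}\Big(Z^{-1}+\sum_\alpha E_\alpha ZE_\alpha\Big)+C\,\op{\Cov(W)}^{1/4}\,\op{\E W^2}^{1/4}(\log\beta N)^{3/4}.
\]
Here $\Cov(W)$ is the covariance matrix of the entries. It has norm $2$, and $\op{\E W^2}\le N$. Take $Z$ equal to $(L_s+m)^{-1}\Id$ on block $s$. Then the matrix in parentheses is $U(m)\Id$. So $\E\op{W}\le\min U+o(\sqrt N)$, and Gaussian concentration gives the first claim.

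Put $R=(1-2c_0)u_*$. Let $\phi(\lambda)=\log(1-\lambda/u)$ on $[-R,R]$, and extend $\phi$ to $\R$ by its tangent lines. Then $|\phi'|\le C/u$ and $|\phi''|\le C/u^2$. By concavity $\Delta_u(W)\le e^{\Tr\phi(W)}$, with equality if $\op{W}\le R$. The variable $\zeta=\Tr\phi(W)-\E\Tr\phi(W)$ is Lipschitz in $\xi$ with constant $C\sqrt N/u\le C$, so $1\le\E e^{k\zeta}\le e^{Ck^2}$ for all $k$. Consequently
\[
\Delta_u(W)e^{-\E\Tr\phi(W)}=e^\zeta+o(1)\quad\text{in }L^2 .
\]
This gives $\E\Delta_u(W)\asymp e^{\E\Tr\phi(W)}$ and $\E\hD^2\le C$. The same holds for $W^\circ$ and the corresponding $\zeta^\circ$, since $\op{W^\circ}\le\op{W}$.

The matrix $W-W^\circ$ has rank at most $2\beta p$. So $|\Tr\phi(W)-\Tr\phi(W^\circ)|\le Cp\op{W}/u$, which proves the comparison of expectations. Finally, $\partial_\alpha\zeta^\circ=\Tr(E_\alpha\phi'(W^\circ))$ for every $\alpha$, both sides being zero for the deleted entries. The Poincar\'e inequality gives
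\[
\E(\zeta-\zeta^\circ)^2\le2\,\E\hs{\phi'(W)-\phi'(W^\circ)}^2\le\frac{C}{u^4}\E\hs{W-W^\circ}^2\le\frac{CpN}{u^4}=o(1).
\]
Together with the exponential moments, this shows that $e^\zeta-e^{\zeta^\circ}\to0$ in $L^2$, and the last claim follows.
\end{proof}

Let $B$ be the $p\times p$ matrix with entries $B_{sr}=\kappa_s\one\{s\ne r\}$. It is a rank-one perturbation of a diagonal matrix, so
\begin{equation}\label{eq:detB}
\det(\Id-B)=U'(m)\prod_s(1+\kappa_s),\qquad \det(\Id+B)=\frac um\prod_s(1-\kappa_s).
\end{equation}

\begin{lemma}[Proved in Appendix \ref{app}]\label{lem:det}
Let $\Phi(u)=\Sigma(u)+\frac{u^2}2+\frac12\sum_sn_s\log\frac{n_s}e$. Uniformly in $u\in I$,
\[
u^{\beta N}\,\E\Delta_u(W)=(1+o(1))\,e^{\beta\Phi(u)}\det(\Id-B)^{-1/2}\det(\Id+B)^{-3(\beta-1)/2}.
\]
\end{lemma}

\section{Real and complex cases}\label{sec:main}

\subsection{Kac--Rice formula}
We work on the compact manifold $\mc S$ of unit product tensors $x=x_1\otimes\cdots\otimes x_p$, with the metric induced by the tensor space. The product of the orthogonal (or unitary) groups acts transitively on $\mc S$ and preserves the law of $T$. The manifold fibers over a product of projective spaces, with fiber the unit sphere $\mathbb S^{\beta-1}$ of $K$. So
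\[
\dim_\R\mc S=\beta N+\beta-1,\qquad
\Vol(\mc S)=|\mathbb S^{\beta-1}|\prod_s\frac{\pi^{\beta n_s/2}\,\Gamma(\beta/2)}{\Gamma(\beta d_s/2)},
\]
where $|\mathbb S^0|=2$ and $|\mathbb S^1|=2\pi$. We take inner products linear in the first argument and put $f_T(x)=\re\ip{x,T}$. Then $\inj{T}=\max_{\mc S}f_T$.

Let $\Pi_x$ be the orthogonal projection onto the span of the tensors obtained by changing at most one factor of $x$. This span has dimension $N+1$ over $K$. The point $x$ is critical for $f_T$ with value $u$ if and only if $\Pi_xT=ux$. Conditioned on this event, $T$ has the law of
\[
T^u=ux+(\Id-\Pi_x)T .
\]
Choose an orthonormal basis of each $x_s^\perp$. Replacing two factors of $x$ by basis vectors, and pairing the result with $T$, gives the entries of a copy of $A$. Write $W_x$ and $\hD_x$ for the corresponding copies of $W$ and $\hD$. They are functions of $(\Id-\Pi_x)T$, and $\hD_x$ does not depend on the bases. For $w_s\in x_s^\perp$,
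\[
\Big\langle\bigotimes_s\big(\sqrt{1-|w_s|^2}\,x_s+w_s\big),T^u\Big\rangle=u-\frac u2|w|^2+\frac12w^{\mathsf T}Aw+O(|w|^3).
\]
Thus the Hessian of $f_{T^u}$ at $x$ is $W_x-u$, with one further eigenvalue $-u$ in the direction $\mathrm{i}x$ when $K=\C$.

We use the Kac--Rice formula in the following form \cite[Theorems 6.2 and 6.4, Proposition 6.5]{AW09}. Let $T'$ be a Gaussian tensor with any mean and covariance. Let $\mc O\subset\mc S$ be an open set on which $\nabla f_{T'}(y)$ has a density $\varphi_y$. Then for Borel $\Psi\ge0$,
\begin{equation}\label{eq:KR}
\E\sum_{y\in\mc O:\,\nabla f_{T'}(y)=0}\Psi(y,T')=\int_{\mc O}\varphi_y(0)\,\E\big[|\det\nabla^2f_{T'}(y)|\,\Psi(y,T')\,\big|\,\nabla f_{T'}(y)=0\big]\diff y .
\end{equation}
This version does not require the Hessian to have a density. It extends from continuous to Borel weights because both sides are measures in the finite-dimensional variable $(y,T')$.

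Define
\[
\rho(u)=\Vol(\mc S)\Big(\frac\beta{2\pi}\Big)^{\beta(N+1)/2}u^{\beta N+\beta-1}e^{-\beta u^2/2}\,\E\Delta_u(W).
\]

\begin{lemma}\label{lem:density}
For any $x\in\mc S$, the variable $\inj{T}$ has density
\[
\rho(u)\,\E\big[\hD_x\one\{\inj{T^u}\le u\}\big]\le\rho(u)
\]
on $(0,\infty)$. Uniformly in $u\in I$,
\begin{equation}\label{eq:rho}
\rho(u)=(1+o(1))\,\beta m(u)\Lambda(u),\qquad \int_u^\infty\rho=(1+o(1))\Lambda(u).
\end{equation}
\end{lemma}

\begin{proof}
A norm is differentiable almost everywhere, and at a point of differentiability the maximizer of $f_T$ is unique. For a Borel set $J\subset(0,\infty)$, apply \eqref{eq:KR} with $\Psi(y,T)=\one\{f_T(y)=\inj{T}\in J\}$. The left side is $\P(\inj{T}\in J)$. On the right side, the value and the gradient consist of $\beta(N+1)$ independent real Gaussians of variance $1/\beta$. Conditioning on the value and using invariance gives the density. The first estimate in \eqref{eq:rho} is Lemma \ref{lem:det} combined with \eqref{eq:detB} and \eqref{eq:Lambda}. The second follows from Lemma \ref{lem:Lambda}.
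\end{proof}

\subsection{Proof of the main theorem}
The theorem follows from the next lemma, which we prove afterwards.

\begin{lemma}\label{lem:decouple}
Let $\mc A_x=\{\inj{T^u}\le u\}$ and $\mc B=\{\inj{T}\le u\}$. Uniformly in the window,
\[
\P(\mc A_x\,\triangle\,\mc B)=o(1),\qquad \E[\hD_x\one_{\mc B}]=\P(\mc B)+o(1).
\]
\end{lemma}

We also need a lower bound on $D$. By \eqref{eq:H}, the three largest $n_s$ are at least $\epsilon N/p$. Hence
\begin{equation}\label{eq:D}
D\ge2^{p-3}(\epsilon N/p)^3\ge cp^2N^3 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The claims about $a$ and $\theta$ are contained in Lemmas \ref{lem:sigma} and \ref{lem:Lambda}. Let $F_N(t)=\P(\inj{T}\le a+t/\theta)$. Lemmas \ref{lem:Lambda}, \ref{lem:density} and \ref{lem:decouple}, with $\E\hD_x^2\le C$, give
\[
F_N'(t)=e^{-t}F_N(t)+o(1),\qquad 1-F_N(t)\le e^{-t}+o(1),
\]
locally uniformly in $t$. By the first relation, $F_N(t)\exp(e^{-t})-F_N(t_0)\exp(e^{-t_0})\to0$ for fixed $t$ and $t_0$. Letting $t_0\to\infty$ and using the second relation, we obtain $F_N(t)\to\exp(-e^{-t})$.

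For $t\ge0$, \eqref{eq:rho} and Lemma \ref{lem:Lambda} give $1-F_N(t)\le2e^{-t/2}$. By Pr\'ekopa's theorem $F_N$ is log-concave. Since $F_N(0)/F_N(1)$ has a limit smaller than one, $F_N(t)\le e^{ct}$ for $t\le0$. So all moments converge.

We have $\hs{T}/\sqrt D=1+O_{\P}(D^{-1/2})$, and $\theta a/\sqrt D\to0$ by \eqref{eq:size} and \eqref{eq:D}. This gives the result for states.

Finally, by the triangle inequality $\inj{T^u}-u$ is nonincreasing in $u$. So for fixed $t_0$ and all $u\ge a+t_0/\theta$, Lemma \ref{lem:decouple} gives $\P(\inj{T^u}>u)\le e^{-t_0}+o(1)$. By Cauchy--Schwarz, the density of $\inj{T}$ in this range is $(1+O(e^{-t_0/2})+o(1))\rho(u)$, with an implied constant independent of $t_0$. Hence
\[
\P(\inj{T}>u)=(1+O(e^{-t_0/2})+o(1))\big(1-e^{-\Lambda(u)}\big)
\]
there. The range $a\le u\le a+t_0/\theta$ is covered by the convergence of $F_N$. Letting $t_0\to\infty$ finishes the proof.
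\end{proof}

\subsection{Removing the conditioning}
For $x,y\in\mc S$, put
\[
q_s=|\ip{x_s,y_s}|,\qquad b_s=1-q_s^2,\qquad P=\prod_sq_s,\qquad P_s=\prod_{r\ne s}q_r .
\]
After changing the phases of its factors, we can write $y$ as a unit scalar times $y^0=\bigotimes_sy_s$, where
\begin{equation}\label{eq:frames}
y_s=q_sx_s+\sqrt{b_s}\,z_s
\end{equation}
for unit vectors $z_s\perp x_s$. The unit vector $z_s'=\sqrt{b_s}\,x_s-q_sz_s$ is orthogonal to $y_s$. Note that $|\Pi_xy|^2=P^2+\sum_sb_sP_s^2\le\sum_sP_s^2$. We call $y$ \emph{near} $x$ if
\[
P\ge N^{-1.1}\qquad\text{or}\qquad\sum_sP_s^2\ge N^{-1.1}.
\]

\begin{lemma}[Proved in Section \ref{sec:pairs}]\label{lem:near}
Uniformly in the window, with probability $1-o(1)$ the function $f_{T^u}$ has no local maximum near $x$ with value greater than $u$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:decouple}]
In any window the density of $\inj{T}$ is at most $Cu$. So $\inj{T}$ lies within $o(1/u)$ of $u$ with probability $o(1)$. We show that, up to probability $o(1)$, each half of $\mc A_x\triangle\mc B$ forces such an event. We use $u^2\le CN\log N$ and the identity
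\begin{equation}\label{eq:diff}
f_{T^u}(y)-f_T(y)=u\re\ip{y,x}-\re\ip{\Pi_xy,T}.
\end{equation}

\emph{The event $\mc B\setminus\mc A_x$.} Let $y$ be a maximizer of $f_{T^u}$, chosen as a measurable function of $T^u$. On this event its value exceeds $u$, so by Lemma \ref{lem:near} we may assume that $y$ is not near $x$. Since $y$ is independent of $\Pi_xT$, the right side of \eqref{eq:diff} is then $O(uN^{-1.1})+O_{\P}(N^{-0.55})=o_{\P}(1/u)$. Therefore $u-o_{\P}(1/u)\le\inj{T}\le u$.

\emph{The event $\mc A_x\setminus\mc B$.} Its probability does not depend on $x$, so we take $x$ uniform on $\mc S$ and independent of $T$. Let $y$ maximize $f_T$. Then $\E|\ip{y,x}|\le D^{-1/2}$ and $\E|\ip{y,x}\ip{x,T}|\le D^{-1/2}$. Write $x[s]$ for $x$ with $x_s$ replaced by $y_s$, so that
\[
\Pi_xy=\sum_s\ip{y,x[s]}\,x[s]-(p-1)\ip{y,x}\,x .
\]
Let $T_{(s)}$ be the $d_s\times(D/d_s)$ matrix flattening of $T$. Cauchy--Schwarz in $x$ gives
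\[
\E_x|\ip{y,x[s]}\ip{x[s],T}|\le\frac{d_s}D\op{T_{(s)}} .
\]
By \eqref{eq:D}, $\E\op{T_{(s)}}\le C(\sqrt{d_s}+\sqrt{D/d_s})\le C\sqrt{D/d_s}$. So the right side of \eqref{eq:diff} has expected modulus at most $C(u+p\sqrt N)/\sqrt D=o(1/u)$. On $\mc A_x\setminus\mc B$ we conclude that $u<\inj{T}\le u+o_{\P}(1/u)$.

\emph{The determinant.} The event $\mc B$ is invariant under the group. So $\E[\hD_x\one_{\mc B}]$ is unchanged if we replace $\hD_x$ by its average over $x$. It therefore suffices to show that $\Cov(\hD_x,\hD_y)$ tends to zero on average over $x$ and $y$.

Use bases of $x_s^\perp$ and $y_s^\perp$ that consist of $z_s$, respectively $z_s'$, and a common basis of $\{x_s,z_s\}^\perp$. Form $W_x^\circ$ and $W_{y^0}^\circ$ by deleting the indices of $z_s$ and $z_s'$. Their entries split into independent pairs, with correlation $\prod_{j\ne s,r}q_j$ in block $(s,r)$. Passing from $y^0$ to $y$ multiplies the second matrix $A$ by a unit scalar, which does not change the spectrum of $W$. Expanding in Hermite polynomials and using Lemma \ref{lem:matrix}, we get
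\[
|\Cov(\hD_x,\hD_y)|\le C\max_{s<r}\prod_{j\ne s,r}q_j+o(1).
\]
The square of this maximum has average at most $\sum_{s<r}d_sd_r/D\le4N^2/D=o(1)$.
\end{proof}

\section{Pairs of local maxima}\label{sec:pairs}

In this section we prove Lemma \ref{lem:near}. We fix $x$, and $u$ lies in the window. For each $y$ we label the factors so that $q_1\le q_2\le\cdots\le q_p$, that is, $b_1\ge b_2\ge\cdots\ge b_p$. Put
\[
\mc O=\{y\in\mc S:b_3>N^{-8}\}.
\]
We treat the complement of $\mc O$ by Taylor expansion, and $\mc O$ by the Kac--Rice formula.

\subsection{Degenerate pairs}

\begin{lemma}\label{lem:local}
With probability $1-o(1)$, we have $f_{T^u}\le u$ outside $\mc O$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:matrix} and \ref{lem:density} we may assume that $\op{W_x}\le(1-c)u$ and $\inj{T}\le2u$. Let $y\notin\mc O$, and expand $\ip{y^0,T^u}$ using \eqref{eq:frames}. The terms are indexed by the set $J$ of positions that carry $z_s$. The empty set contributes $uP$, and singletons contribute zero. Moreover,
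\[
\sum_{|J|\ge3}\prod_{s\in J}\sqrt{b_s}\le p^3b_1\sqrt{b_3}\prod_s(1+\sqrt{b_s})\le\frac{Cb_1}N .
\]
So the terms with $|J|\ge3$ contribute $O(ub_1/N)$. In the terms with $|J|=2$ we may replace $\prod_{s\notin J}q_s$ by $1$ at the same cost, because $1-\prod_{s\notin J}q_s\le\sum_{s\notin J}\sqrt{b_s}$. These terms then sum to $\frac12w^{\mathsf T}Aw$ with $w_s=\sqrt{b_s}z_s$, which has modulus at most $\frac12\op{W_x}\sum_sb_s$. Finally,
\[
P\le\Big(1-\frac{b_1+b_2}2\Big)\prod_{s\ge3}\Big(1-\frac{b_s}2\Big)\le1-\frac12\sum_sb_s+Cp^2b_1b_3 .
\]
Altogether, $|\ip{y,T^u}|\le u-cu\sum_sb_s+Cub_1/N\le u$.
\end{proof}

\subsection{The two-point density}
The range of $\Pi_x$ has the following orthonormal basis: the tensor $x$; the $p$ tensors in which one $x_s$ is replaced by $z_s$; and the tensors in which one $x_s$ is replaced by a basis vector of $\{x_s,z_s\}^\perp$. The range of $\Pi_y$ has the analogous basis, built from $y^0$ and the $z_s'$. The matrix of inner products between these two bases is real and symmetric. It equals
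\begin{equation}\label{eq:M}
\mc M=M\oplus\bigoplus_sP_s\Id_{n_s-1},\qquad M=P\big(\mathbf w\mathbf w^{\mathsf T}-\diag(0,q_1^{-2},\ldots,q_p^{-2})\big),
\end{equation}
where $\mathbf w=(1,\sqrt{b_1}/q_1,\ldots,\sqrt{b_p}/q_p)$. We index $M$ by $0,\ldots,p$, and define it by continuity when some $q_s$ vanishes. In these bases, $(\Pi_xT,\Pi_yT)$ has covariance $\left(\begin{smallmatrix}\Id&\mc M\\\mc M&\Id\end{smallmatrix}\right)$.

\begin{lemma}\label{lem:gram}
For $y\in\mc O$, the matrices $\Id\pm\mc M$ are positive definite, and
\[
\det(\Id-\mc M^2)\ge N^{-C}6^{-p}\prod_s(1-P_s^2)^{n_s}.
\]
\end{lemma}

\begin{proof}
Each $P_s$ is less than one on $\mc O$, so only $M$ needs attention. Given $\lambda\in\R^{p+1}$, let $X$ be the sum of the tensor with coordinates $\lambda$ in the first basis and the tensor with coordinates $\pm\lambda$ in the second. Then $|X|^2=2\lambda^{\mathsf T}(\Id\pm M)\lambda$.

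Given $s\ge1$, choose distinct $i,j\in\{1,2,3\}\setminus\{s\}$. A product tensor containing both $z_i'$ and $z_j'$ is orthogonal to the range of $\Pi_y$. If its other factors are $z_s$ at position $s$ and $x_r$ elsewhere, its inner product with $X$ is $\lambda_s\sqrt{b_ib_j}$. If its other factors are all $x_r$, the inner product is
\[
\lambda_0\sqrt{b_ib_j}-\lambda_iq_i\sqrt{b_j}-\lambda_jq_j\sqrt{b_i}.
\]
So every coordinate of $\lambda$ is at most $3|X|/b_3^2$ in modulus. This shows that $\Id\pm M\succeq N^{-C}$.

By \eqref{eq:M} and interlacing, all but at most one of the eigenvalues of $\Id-M$ are at least $1$. Also $\Id+M\succeq\diag(1,(1-P/q_s^2)_s)$. For $s\ge3$ we have $P\le q_s^3$, so
\[
1-P/q_s^2\ge1-P^{1/3}\ge(1-P^2)/6 .
\]
Hence $\det(\Id-M^2)\ge N^{-C}6^{-p}(1-P^2)^p$. The claim follows because $P\le P_s$.
\end{proof}

From now on we discard the null set of $y$ for which some $q_s^2$ belongs to $\{0,1,P\}$. Define
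\[
\gamma_\pm=1-\big((\Id\pm M)^{-1}\big)_{00},\qquad \gamma=\max(\gamma_+,\gamma_-),\qquad
h_s=\log\frac{1-P_s^2}{1-q_s^2},\qquad \Xi=\sum_sn_s|h_s| .
\]
At the point $(ux,vy)$, the quadratic form of the inverse covariance is $\frac12\sum_\pm|u\pm v'|^2(1-\gamma_\pm)$, for some $v'\in K$ with $|v'|=|v|$. This is at least $(u^2+v^2)(1-\gamma)$. So the joint density of $(\Pi_xT,\Pi_yT)$ at $(ux,vy)$, divided by the product of its marginals, is at most
\begin{equation}\label{eq:ratio}
\det(\Id-\mc M^2)^{-\beta/2}\exp\Big(\frac\beta2(u^2+v^2)\gamma\Big).
\end{equation}
The next lemma shows that this gain from correlation is smaller than its cost in entropy.

\begin{lemma}\label{lem:key}
For $(1-c_0)u_*\le u\le u_*$ and $v\ge u$,
\[
(u^2+v^2)\gamma-\sum_sn_sh_s\le-c\,\Xi+(-\Sigma(v))_+ .
\]
\end{lemma}

\begin{proof}
The Sherman--Morrison formula and the matrix determinant lemma give
\[
\gamma_\pm=\pm\frac P{J_\pm},\qquad
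J_\pm=1\pm P\pm P\sum_s\frac{b_s}{q_s^2\mp P}=\frac{\det(\Id\pm M)}{\prod_s(1\mp P/q_s^2)} .
\]
In particular $J_->0$ and $\gamma_-<0$. Note that $h_s>0$ if and only if $q_s^2>P$, and that this holds for all $s\ge2$.

\emph{Case 1: $h_1>0$.} Consider the test vector
\[
\ell_s=\frac1{e^{h_s}-1}=\frac{b_s}{q_s^2-P_s^2}=\frac12\Big(\frac{b_s}{q_s^2-P}+\frac{b_s}{q_s^2+P}\Big).
\]
Then $S(\ell)=\sum_sn_sh_s=\Xi$, and
\[
J_+-J_-=2P\,Y(\ell).
\]
Since $J_->0$, we obtain $\gamma=\gamma_+\le1/(2Y(\ell))$. Next, $1-P_s^2\le\sum_{r\ne s}b_r$, so
\[
\sum_s\tau(\ell_s)=\sum_s\frac{b_s}{b_s+1-P_s^2}\ge1 .
\]
Lemma \ref{lem:sigma}(d) now gives $u^2\gamma\le u_*^2\gamma\le(1-c)\Xi/2$. We also have $v^2\gamma\le\Xi/2+(-\Sigma(v))_+$. For $v\le u_*$ this follows from the bound just proved, and for $v\ge u_*$ from Lemma \ref{lem:sigma}(c). Adding the two inequalities gives the claim.

\emph{Case 2: $h_1<0$.} Now $P_1>q_1$ and $J_+<0$, so both $\gamma_+$ and $\gamma_-$ are negative. Dropping the terms with $s\ge2$, and using $P=q_1P_1$, we find
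\[
0<-\frac1{\gamma_\pm}\le\mp\frac1P-1-\frac{b_1}{q_1^2\mp P}=\frac{1-P_1^2}{P_1(P_1\mp q_1)} .
\]
Hence
\[
-\gamma\ge\frac{P_1^2-q_1^2}{2(1-P_1^2)}=\frac{e^{|h_1|}-1}2\ge\frac{|h_1|}2 .
\]
So the left side of the claim is at most $-(u^2-n_1)|h_1|-\sum_{s\ge2}n_sh_s$. This suffices, because $n_1=L_1(L_1+m)\le(u-m)u\le(1-c)u^2$.
\end{proof}

\begin{lemma}\label{lem:entropy}
Uniformly over $y$ near $x$, we have $\Xi\big/\big(\log N+\sum_s\log(2n_s)\big)\to\infty$.
\end{lemma}

\begin{proof}
For $k\ge3$ we have $P_k\le q_k^{k-1}$, so
\begin{equation}\label{eq:hk}
h_k\ge\log\big(1+q_k^2+\cdots+q_k^{2(k-2)}\big).
\end{equation}
Nearness implies that $P\ge N^{-1.1}$ or $P_1^2\ge N^{-1.1}/p$.

Suppose that $p\le N^{0.1}$. Since $P\le q_3^3$ and $P_1\le q_3^2$, we get $q_3^2\ge N^{-0.74}$. By \eqref{eq:H} and \eqref{eq:hk}, $\Xi\ge\frac\epsilon2N^{0.26}$. The denominator is $O(N^{0.1}\log N)$.

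Suppose that $p>N^{0.1}$. In both cases of nearness, $q_k^{2(k-1)}\ge P_1^2\ge N^{-2.2}$. So $q_k^{2j}\ge e^{-2.2}$ for $j\le(k-1)/\log N$, and \eqref{eq:hk} gives $h_k\ge c\log N$ for $k>N^{0.05}$. Put $N'=\sum_{k>N^{0.05}}n_k\ge p/2$. Then $\Xi\ge cN'\log N$, while the denominator is $O(N'+N^{0.05}\log N)=O(N')$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:near}}
Let $\mc N$ be the set of $y\in\mc O$ that are near $x$. Let $\mc Z$ be the number of local maxima of $f_{T^u}$ in $\mc N$ with value greater than $u$. By Lemma \ref{lem:local}, it suffices to show that $\E\mc Z\to0$. Lemma \ref{lem:gram} allows us to apply \eqref{eq:KR} to $T^u$ on $\mc O$. We also condition on the value $v$ at $y$.

Form $W_y^\circ$ by deleting the indices of the $z_s'$. The diagonal of $W_y$ vanishes, so the Hadamard--Fischer inequality gives $\Delta_v(W_y)\le\Delta_v(W_y^\circ)$. Each entry of $W_y^\circ$ comes from a product tensor with two factors orthogonal to the corresponding factors of both $x$ and $y$. Such a tensor is orthogonal to the ranges of $\Pi_x$ and $\Pi_y$. So the conditioning does not change the law of $W_y^\circ$. Lemma \ref{lem:matrix} and \eqref{eq:ratio} now give
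\[
\E\mc Z\le C^p\int_{\mc N}\frac{\diff y}{\Vol(\mc S)}\det(\Id-\mc M^2)^{-\beta/2}\int_u^\infty\rho(v)\,e^{\beta(u^2+v^2)\gamma/2}\diff v .
\]
In the original labeling and for uniform $y$, the $b_s$ are independent $\mathrm{Beta}(\beta n_s/2,\beta/2)$ variables. Their densities are at most $n_sb^{\beta n_s/2-1}(1-b)^{-1/2}$. The powers $b_s^{\beta n_s/2}$ combine with the bound of Lemma \ref{lem:gram} to give $\exp(-\frac\beta2\sum_sn_sh_s)$. So by Lemma \ref{lem:key},
\begin{equation}\label{eq:EZ}
\E\mc Z\le C^pN^C\prod_sn_s\cdot\int_u^\infty\rho(v)e^{\beta(-\Sigma(v))_+/2}\diff v\cdot\int_{\mc N}e^{-c\Xi}\prod_s\frac{\diff b_s}{b_s\sqrt{1-b_s}},
\end{equation}
where we identify $\mc N$ with the corresponding set of $b\in(0,1)^p$.

The integral in $v$ is bounded. Indeed, its part over $[u,u_*]$ is at most $2\Lambda(u)\le C$. On $[u_*,\infty)$ the function $\Lambda e^{-\beta\Sigma/2}$ has logarithmic derivative at most $-\beta m/3$. So by \eqref{eq:rho} that part is at most $C\Lambda(u_*)$.

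In the last integral, write $e^{-c\Xi}=e^{-c\Xi/2}e^{-c\Xi/2}$. With $b_{\max}=\max_sb_s$, we have $e^{-|h_s|}\le b_s/b_{\max}$ for every $s$. This is trivial at an index attaining the maximum, and at the other indices $1-P_s^2\ge b_{\max}$. Thus $e^{-c\Xi/2}\le\prod_s(b_s/b_{\max})^{c/2}$. The integral of this product over one dyadic range of $b_{\max}$ is at most $C^p$, and $\mc O$ meets $O(\log N)$ such ranges. Bounding the other factor by its supremum, we obtain from \eqref{eq:EZ}
\[
\E\mc Z\le\exp\Big(C\log N+C\sum_s\log(2n_s)-c\inf_{\mc N}\Xi\Big).
\]
This tends to zero by Lemma \ref{lem:entropy}. \qed

\section{Scaling limits}\label{sec:cor}

The first two subsections prove Corollary \ref{cor:cubic}. There all $n_s$ equal $n$, and we drop the index $s$. The third proves Corollary \ref{cor:all}.

\subsection{\texorpdfstring{$p$ fixed, $d\to\infty$}{p fixed, d to infinity}}
Substituting $\ell^*=\kappa/(1-\kappa)$ in \eqref{eq:mstar} gives the equation for $\kappa$. Its solution is unique because $\bar U$ has a unique critical point. We find
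\[
m_*=\mu\sqrt n,\qquad u_*=\alpha\sqrt n,\qquad U'(m_*)(1+\kappa)^p=\nu .
\]
Since $\omega_1(n)\to2^{-1/2}$ and $\omega_2(n)\sim(2\pi n)^{-1/2}$, formula \eqref{eq:Lambda} gives
\[
\Lambda(u_*)^{-2}\sim\begin{cases}2^{p-1}\pi\mu^2\nu\,n&(K=\R),\\ (2\pi n)^p(1-\kappa)^{3p}\alpha\nu/\mu&(K=\C).\end{cases}
\]
By Lemma \ref{lem:Lambda}, $u_*-a=O(\log n/\sqrt n)$. Hence $\theta\sim\beta m_*$ and $\beta m_*(a-u_*)=\log\Lambda(u_*)+o(1)$. The two limits now follow from Theorem \ref{thm:main}.

It remains to identify $\alpha$. The number $g=1/(L+m)$ is the smaller root of $1/g+(p-1)ng=u$. So it is the Cauchy transform of the semicircle law of variance $(p-1)n$. We have $\Phi'=u-m=Ng$, and $\Phi(u)-N\log u\to0$ as $u\to\infty$. So $\Phi/N$ is the log-potential of this law. With $\Omega$ the log-potential of the standard semicircle law, this says that
\[
\frac1N\Sigma(E\sqrt N)=\frac{1+\log(p-1)}2+\Omega\Big(E\sqrt{\frac p{p-1}}\Big)-\frac{E^2}2\qquad\text{for }E\sqrt N>\min U.
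\]
The positive zero of the right side is the number $E_0(p)$ of \cite{DM24}. Hence $\alpha=\sqrt p\,E_0(p)$. \qed

\subsection{\texorpdfstring{$p\to\infty$, $d$ fixed}{p to infinity, d fixed}}
By Lemma \ref{lem:sigma}(b), $E^2=a^2/N\to\infty$. So at $u=a$ we have $m\sim a$, $\kappa\sim n/a^2$ and $ma=a^2-N+o(N)$. The first of these turns Theorem \ref{thm:main} into $\frac\beta2(\inj{T}^2-a^2)\to\mc G$. The other two give
\[
2\Sigma(a)/N=\log(pE^2)-E^2+1+o(1).
\]
On the other hand, $\Lambda(a)=1$ gives $\beta\Sigma(a)+p\log\omega_\beta(n)=O(\log p)$. Since $1+\frac2{\beta n}\log\omega_\beta(n)=2b_K(d)$, we obtain
\[
E^2=\log p+\log E^2+2b_K(d)+o(1).
\]
Thus $E^2\sim\log p$, and the expansion follows. \qed

\subsection{Arbitrary formats}
Here we do not assume \eqref{eq:H}. Fix $\eta\in(0,\frac12)$ and let $k=\lceil\eta N\rceil$. Append two factors of dimension $k+1$ to the format. Write $T'$ and $u_*'$ for the resulting tensor and constant. The new format satisfies \eqref{eq:H} with $\epsilon=\eta/3$, so $\E\inj{T'}\sim u_*'$ by Theorem \ref{thm:main}. Each new $L_s$ lies in $[0,\sqrt k]$, so \eqref{eq:Ubar} gives $u_*\le u_*'\le u_*+2\sqrt k$.

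Contracting $T'$ with fixed unit vectors in the two new factors produces a copy of $T$. Take an $\eta$-net of each new sphere, with at most $(3/\eta)^{2(k+1)}$ points. Gaussian concentration and a union bound give
\[
(1-2\eta)\,\E\inj{T'}-C\sqrt{k\log(3/\eta)}\le\E\inj{T}\le\E\inj{T'},
\]
with an absolute constant $C$. Since $u_*\ge\sqrt N$ by \eqref{eq:size}, letting $N\to\infty$ and then $\eta\to0$ shows that $\E\inj{T}/u_*\to1$. Finally, $\Var\inj{T}\le1$ by the Poincar\'e inequality. \qed

\appendix

\section{The expected determinant}\label{app}

We prove Lemma \ref{lem:det} by the method of loop equations. We compute the logarithmic derivative of the expected determinant up to an error $O(u^{-2})$, and then integrate from infinity. Throughout, $u\in I$, so $N\le Cu^2$.

\subsection{Set-up}
Let $R=(1-2c_0)u_*$. Let $\chi\in[0,1]$ be a $1$-Lipschitz function of $\op{W}$ that equals $1$ when $\op{W}\le R-1$ and $0$ when $\op{W}\ge R$. By Lemma \ref{lem:matrix},
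\[
Z(u)=\E[\chi\det(\Id-W/u)]=(1+o(1))\,\E\Delta_u(W).
\]
Let $\ip{\cdot}$ denote expectation under the density $\chi\det(\Id-W/u)/Z(u)$, which is bounded in $L^2$. Suppose that a function of $\xi$ is $\lambda$-Lipschitz on $\{\op{W}\le R\}$. Then its variance under $\ip{\cdot}$ is at most $C\lambda^2$. To see this, extend it to a Lipschitz function on the whole space, and use Cauchy--Schwarz and Gaussian concentration.

Put $G^\pm=(u\mp W)^{-1}$ and $G=G^+$. These have norm at most $C/u$ on the support of $\chi$. We write $G_{ij}$ for the $\beta\times\beta$ entries of $G$, $\tr$ for their trace, and $\Pi_s$ for the projection onto block $s$. We use $G^-$ only when $\beta=2$. In that case $G^-_{ij}=\mathsf jG_{ij}\mathsf j^{-1}$ with $\mathsf j=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, because $\mathsf j$ anticommutes with both matrices $\eta$. Define
\[
X_s=\frac1\beta\Tr(\Pi_sG),\qquad Q^\pm_{sr}=\frac1\beta\Tr(\Pi_sG\Pi_rG^\pm),\qquad \delta_s=\ip{X_s}-L_s,\qquad g_s=\frac1{L_s+m}.
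\]
We write $O_1(\lambda)$ for a vector indexed by $s$ whose $\ell^1$ norm is $O(\lambda)$. By Lemma \ref{lem:sigma}(a) and the Sherman--Morrison formula, the operators $(\Id\mp B)^{-1}$ have norm at most $C$ on $\ell^1$.

For a smooth matrix function $F$ of $W$ with $\op{F}\le C/u$ on the support of $\chi$, Gaussian integration by parts gives
\begin{equation}\label{eq:IBP}
\ip{\Tr\Pi_sWF}=\sum_\alpha\big\langle\Tr(\Pi_sE_\alpha\partial_\alpha F)-\Tr(\Pi_sE_\alpha F)\Tr(E_\alpha G)\big\rangle+O_1(1/u).
\end{equation}
The error comes from $\nabla\chi$, and it is in fact at most $N^Ce^{-cN}/u$.

We need two identities for real $\beta\times\beta$ matrices $H$. If $H$ is symmetric, then $\sum_\eta\eta H\eta=(\tr H)\Id$. For every $H$,
\[
\sum_\eta\big[\tr(\eta H\eta H)-2(\tr\eta H)^2\big]=-\tr(H^{\mathsf T}H)+3(\beta-1)\tr(H^{\mathsf T}\mathsf jH\mathsf j^{-1}),
\]
where the last term is absent if $\beta=1$. For $\beta=2$, both are checked by expanding $H$ in the basis formed by $\Id$, $\mathsf j$ and the two matrices $\eta$.

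\subsection{The first equation}
Take $F=G$ in \eqref{eq:IBP}, so that $WF=uG-\Id$ and $\partial_\alpha F=GE_\alpha G$. A pair $(i,j)$, with $i$ in block $s$ and $j$ outside it, contributes
\[
\frac1\beta\sum_\eta\big[\tr(\eta G_{jj}\eta G_{ii})+\tr(\eta G_{ji}\eta G_{ji})-2(\tr\eta G_{ji})^2\big].
\]
By the two identities,
\[
u\ip{X_s}-n_s=\sum_{r\ne s}\ip{X_sX_r}+\frac{\mathsf e_s}\beta+O_1(1/u),\qquad
\mathsf e_s=\sum_{r\ne s}\ip{-Q^+_{sr}+3(\beta-1)Q^-_{sr}} .
\]
Cauchy--Schwarz gives $\|\mathsf e\|_1\le CN/u^2\le C$. The Lipschitz constants of $X_s$ and $\sum_{r\ne s}X_r$ are at most $C\sqrt{n_s}/u^2$ and $C\sqrt N/u^2$. So factorizing $\ip{X_sX_r}$ costs $O_1(N^{3/2}/u^4)=O_1(1/u)$. Now subtract the identity $uL_s-n_s=L_s\sum_{r\ne s}L_r$ and multiply by $g_s$. This gives
\begin{equation}\label{eq:loop1}
((\Id-B)\delta)_s=g_s\Big(\frac{\mathsf e_s}\beta+\delta_s\sum_{r\ne s}\delta_r\Big)+O_1(u^{-2}).
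\end{equation}
Hence $\|\delta\|_1\le\frac Cu(1+\|\delta\|_1^2)$, which excludes $\|\delta\|_1=1$ on $I$. For fixed $N$, the vector $\delta$ is continuous in $u$ and tends to zero as $u\to\infty$. Therefore $\|\delta\|_1<1$, and so $\|\delta\|_1\le C/u$, throughout $I$.

\subsection{The second equation}
Let $\sigma\in[-1,1]^p$. Take $F=G(\sum_r\sigma_r\Pi_r)G^\pm$, and put $F_s=\beta^{-1}\Tr\Pi_sF=(Q^\pm\sigma)_s$. Then
\[
\beta^{-1}\Tr\Pi_sWF=uF_s-\sigma_sX_s,\qquad \partial_\alpha F=GE_\alpha F\pm FE_\alpha G^\pm .
\]
In \eqref{eq:IBP}, the terms with off-diagonal entries have total size at most $C\hs{F}(\hs{G}+\hs{G^\pm})\le CN/u^3$. The first identity evaluates the other terms. We obtain
\[
u\ip{F_s}-\sigma_s\ip{X_s}=\sum_{r\ne s}\ip{X_rF_s\pm X_sF_r}+O_1(1/u).
\]
The Lipschitz constants of $F_s$ and $\sum_{r\ne s}F_r$ are at most $C\sqrt{n_s}/u^3$ and $C\sqrt N/u^3$, and $\sum_s|F_s|\le C$. So we may factorize the expectations, and replace each $\ip{X_r}$ by $L_r$, at a cost $O_1(1/u)$. After multiplying by $g_s$ and inverting $\Id\mp B$, we get
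\[
\ip{Q^\pm}\sigma=\bar Q^\pm\sigma+O_1(u^{-2}),\qquad \bar Q^\pm=(\Id\mp B)^{-1}\diag(\kappa_s),
\]
uniformly in $\sigma$. Taking $\sigma=(1,\ldots,1)$ controls the row sums of $\ip{Q^\pm}-\bar Q^\pm$. Multiplying row $s$ by $\sigma_s$ and averaging over random signs $\sigma$ controls its diagonal. Since $\sum_{r\ne s}\bar Q^\pm_{sr}=(B(\Id\mp B)^{-1})_{ss}$, we conclude that
\begin{equation}\label{eq:loop2}
\mathsf e_s=-\big(B(\Id-B)^{-1}\big)_{ss}+3(\beta-1)\big(B(\Id+B)^{-1}\big)_{ss}+O_1(u^{-2}).
\end{equation}

\subsection{Integration}
Let $\vartheta=(\Id-B^{\mathsf T})^{-1}(1,\ldots,1)^{\mathsf T}$, whose entries are bounded. By \eqref{eq:loop1},
\[
\beta\sum_s\delta_s=\sum_s\vartheta_sg_s\mathsf e_s+O(u^{-2}).
\]
Differentiating $1/g_s=u-\sum_{r\ne s}n_rg_r$ in $u$ shows that $(1/g_s)'=\vartheta_s$. Since $\kappa_s=n_sg_s^2$, we get $B'=-2\diag(\vartheta_sg_s)B$, and so
\[
\frac{\diff}{\diff u}\log\det(\Id\mp B)=\pm2\sum_s\vartheta_sg_s\big(B(\Id\mp B)^{-1}\big)_{ss}.
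\]
We also have $(\log(u^{\beta N}Z))'=\beta\sum_s\ip{X_s}$ and $\Phi'=u-m=\sum_sL_s$. Combining these facts with \eqref{eq:loop2} gives
\[
\frac{\diff}{\diff u}\Big[\log(u^{\beta N}Z)-\beta\Phi+\frac12\log\det(\Id-B)+\frac{3(\beta-1)}2\log\det(\Id+B)\Big]=O(u^{-2}).
\]
As $u\to\infty$ with $N$ fixed, $B\to0$ and $\Phi(u)-N\log u\to0$. So the bracket tends to $\log\E\chi=o(1)$. Integrating, the bracket equals $o(1)+O(1/u)$ uniformly on $I$. This proves Lemma \ref{lem:det}. \qed

\end{document}
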